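\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Alg}{Alg}

\begin{document}

\title{The parabolic algebra without inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The invariant subspaces of the parabolic algebra $\A_p$ were found by
Katavolos and Power by solving a cocycle equation for inner functions.
Kastis and Power used this result, together with commutant lifting, to
classify the strongly irreducible isometric representations of the Weyl
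commutation relations. A short self-contained proof of the classification
is given here, including the determination of $\Lat\A_p$. It needs neither
Beurling's theorem, nor factorisation, nor lifting. The main step is to
interchange two variables in an integral, which shows that every invariant
subspace is comparable with each of its time-frequency shifts. A brief proof
that $\Lat\A_p$ is nonsynthetic is also obtained.
\end{abstract}

\maketitle

\section{Introduction}

For real $\lambda$ and $\mu$ consider the modulation and translation
operators on $L^2(\bR)$,
\[
(M_\lambda f)(x)=e^{i\lambda x}f(x),\qquad (D_\mu f)(x)=f(x-\mu).
\]
They satisfy the Weyl commutation relations (WCR),
$M_\lambda D_\mu=e^{i\lambda\mu}D_\mu M_\lambda$. The Stone--von Neumann
theorem \cite{neu} states that this pair of groups is irreducible, and that
every irreducible pair of strongly continuous unitary groups satisfying the
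WCR is unitarily equivalent to it. The operators with $\lambda,\mu\geq0$
generate, in the weak operator topology, the \emph{parabolic algebra} $\A_p$
of Katavolos and Power \cite{kat-pow}.

Kastis and Power \cite[Theorem 4.1]{kas-pow} extended the Stone--von Neumann
theorem to pairs of isometric semigroups whose minimal unitary dilation is
irreducible. Most of the work lies in the description of $\Lat\A_p$, which
they take from \cite{kat-pow}. The method, a version of which appears in
\cite[Section 3]{kas-pow}, runs as follows. Beurling's theorem presents a
simply invariant subspace as $uH^2(\bR)$, and the quotients $u(x-\mu)/u(x)$
form a cocycle of inner functions. These are factorised, the Blaschke and
singular factors are excluded in turn, and two functional equations are
solved to recover $u$. A commutant lifting theorem then shows that different
subspaces give inequivalent representations. We know of no earlier proof
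that avoids the cocycle argument. See Kastis \cite{kas} for the lattice on
$L^p(\bR)$, and Sundar \cite{sun} for related representation theory when one
of the semigroups is unitary.

In Section \ref{s:lattice} we find the lattice by a different route. We show
directly that if $K\in\Lat\A_p$ then, for \emph{all} real $\lambda,\mu$, the
subspace $M_\lambda D_\mu K$ either contains $K$ or is contained in it. By
connectedness $K$ is then fixed by a whole line of these operators. The
quadratic phases in the answer are just the multipliers that move this line
to a coordinate axis.

The comparison rests on the symmetry of an integral of four functions. This
symmetry is a form of Sussman's identity \cite{sus} for the Fourier transform
of a product of ambiguity functions. The idea of combining that identity with
a uniqueness theorem is due to Jaming \cite{jam} and Janssen \cite{jan}, who
showed in this way that a nonzero Wigner distribution cannot have support of
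finite measure. What appears to be new is Proposition \ref{p:compare} and its
use for invariant subspaces.

The classification is proved in Section \ref{s:reps}. Besides elementary real,
complex and Fourier analysis, the proof uses only the Stone--von Neumann
theorem and Wiener's theorem that a closed subspace of $L^2(\bR)$ invariant
under $M_\lambda$ for all real $\lambda$ has the form $L^2(E)$, with $E$
measurable \cite[Lecture V]{hel}. In Section \ref{s:synthetic}, which is not
needed for the classification, we remove the cocycle argument from the
nonsynthesis theorem of \cite{kas-pow} as well.

\section{Invariant subspaces of the parabolic algebra}\label{s:lattice}

We first fix notation. Let $\N_v$ be the Volterra nest, consisting of
$\{0\}$, $L^2(\bR)$ and the subspaces $D_\mu L^2(\bR_+)$, $\mu\in\bR$. Let $F$
be the unitary Fourier transform, with the sign chosen so that
$FM_\lambda F^*=D_\lambda$ and $FD_\mu F^*=M_{-\mu}$, and put
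$H^2(\bR)=F^*L^2(\bR_+)$. For real $\lambda$ and $s$ write
\[
\phi_s(x)=e^{-isx^2/2},\qquad K_{\lambda,s}=M_\lambda M_{\phi_s}H^2(\bR),
\]
where $M_{\phi_s}$ is multiplication by $\phi_s$. For fixed $s$ the subspaces
$K_{\lambda,s}$ decrease strictly with $\lambda$ and have zero intersection.
As in \cite[Section 2]{kas-pow}, expanding the square in $\phi_s(x-\mu)$ gives
\begin{equation}\label{e:shear}
M_{\phi_s}D_\mu M_{\phi_s}^*=e^{is\mu^2/2}M_{-s\mu}D_\mu .
\end{equation}
Since $D_\mu H^2(\bR)=H^2(\bR)$, it follows that for all real $t$ and $\mu$,
\begin{equation}\label{e:action}
M_tK_{\lambda,s}=K_{\lambda+t,s},\qquad
D_\mu K_{\lambda,s}=K_{\lambda+s\mu,s}.
\end{equation}
In particular the subspace $K_{\lambda,s}$ determines $s$, and then $\lambda$.

For $a=(\lambda,\mu)\in\bR^2$ put $W_a=M_\lambda D_\mu$. The map
$a\mapsto W_a$ is strongly continuous, and up to unimodular scalars
$W_aW_b$ equals $W_{a+b}$ and $W_a^*$ equals $W_{-a}$. A closed subspace
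belongs to $\Lat\A_p$ exactly when it is invariant under $W_a$ for all
$a\in\bR_+^2$.

\begin{thm}[Katavolos and Power]\label{t:lattice}
$\Lat\A_p=\N_v\cup\{K_{\lambda,s}:\lambda\in\bR,\ s\geq0\}$.
\end{thm}

We use the following classical fact, a weak form of the F. and M. Riesz
uniqueness theorem, and we include the usual proof.

\begin{lemma}\label{l:unique}
Let $h\in L^1(\bR)$ vanish almost everywhere on a nonempty open interval $I$.
If $\int h(\nu)e^{i\lambda\nu}\,d\nu=0$ for all $\lambda\geq0$, or for all
$\lambda\leq0$, then $h=0$.
\end{lemma}

\begin{proof}
Replacing $h$ by $\bar h$ if necessary, assume the first alternative. The
function $C(z)=\int h(\nu)(\nu-z)^{-1}d\nu$ is analytic on the connected open
set $(\bC\setminus\bR)\cup I$. It vanishes in the lower half-plane, where
$(\nu-z)^{-1}=-i\int_0^\infty e^{i\lambda(\nu-z)}d\lambda$, and so it vanishes
identically. Thus the Poisson integral of $h$, which is
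$(C(z)-C(\bar z))/2\pi i$, is zero.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{p:compare}
Let $K\in\Lat\A_p$ and $a\in\bR^2$. Then $W_aK\subseteq K$ or
$W_{-a}K\subseteq K$.
\end{prop}

\begin{proof}
Let $k_1,k_2\in K$ and $g_1,g_2\in K^\perp$. Fix $\delta>0$, put
$f_j=D_\delta k_j$, and define
\[
\Gamma(\mu,\nu)=\int_\bR f_1(x-\mu)\,f_2(x-\nu)\,
\overline{g_1(x)\,g_2(x-\mu-\nu)}\,dx .
\]
For each $\mu$ the integrand is integrable in $(x,\nu)$, by the substitution
$y=x-\nu$ and the Cauchy--Schwarz inequality. Hence
$\Gamma(\mu,\cdot)\in L^1(\bR)$, and the same substitution gives
\begin{equation}\label{e:product}
\int_\bR\Gamma(\mu,\nu)e^{i\lambda\nu}\,d\nu
=\langle W_af_1,g_1\rangle\,\langle W_a^*f_2,g_2\rangle,
\qquad a=(\lambda,\mu).
\end{equation}
By the invariance of $K$, the first factor on the right is zero when
$\lambda\geq0$ and $\mu\geq-\delta$, and the second is zero when
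$\lambda\leq0$ and $\mu\leq\delta$. So, as a function of $\lambda$, the
product vanishes on a half-line for every $\mu$, and on the whole line when
$|\mu|\leq\delta$. In particular $\Gamma=0$ almost everywhere on the strip
$|\mu|\leq\delta$.

Now interchanging $\mu$ and $\nu$ in the definition of $\Gamma$ merely
interchanges $f_1$ and $f_2$, and these satisfy the same hypothesis.
Therefore $\Gamma=0$ almost everywhere on the strip $|\nu|\leq\delta$ as
well. By Fubini's theorem, Lemma \ref{l:unique} applies to
$h=\Gamma(\mu,\cdot)$ for almost every $\mu$. Thus the right side of
\eqref{e:product} is zero for almost every $a$, and by continuity for every
$a$. Letting $\delta\to0$ we obtain
\[
\langle W_ak_1,g_1\rangle\,\langle W_a^*k_2,g_2\rangle=0 .
\]
If $W_aK\not\subseteq K$, choose $k_1$ and $g_1$ so that the first factor is
nonzero. Since $k_2$ and $g_2$ are arbitrary, $W_a^*K\subseteq K$.
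\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lattice}]
The subspaces in $\N_v$ are evidently invariant, and by \eqref{e:action} so is
$K_{\lambda,s}$ when $s\geq0$.

Conversely, let $K\in\Lat\A_p$. The set $S=\{a:W_aK\subseteq K\}$ is a closed
additive semigroup, and $S\cup(-S)=\bR^2$ by Proposition \ref{p:compare}. A
circle centred at $0$ is connected and meets each of the closed sets $S$ and
$-S$ which cover it, so it meets the closed group $G=S\cap(-S)$. Choose
$a_n\in G$ with $|a_n|=1/n$, and a subsequence along which $na_n$ converges to
a unit vector $e$. Then $te=\lim\lfloor tn\rfloor a_n\in G$ for all real $t$.
Thus $G$ contains a line through $0$.

Suppose that this line is the $\lambda$-axis. Then $K=L^2(E)$, by Wiener's
theorem, and for each $\mu\geq0$ we have $\chi_E(x-\mu)\leq\chi_E(x)$ almost
everywhere. The averages $n\int_x^{x+1/n}\chi_E$ are therefore nondecreasing
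in $x$, and they converge to $\chi_E$ almost everywhere. Hence $K\in\N_v$.

Otherwise the line is $\{(-s\mu,\mu):\mu\in\bR\}$ for some real $s$. By
\eqref{e:shear}, $M_{\phi_s}^*K$ is invariant under all the translations, and
it is also invariant under $M_\lambda$ for $\lambda\geq0$. So
$FM_{\phi_s}^*K$ is invariant under all the modulations and the right
translations, and it lies in $\N_v$ by the previous paragraph. Thus $K$ is
$\{0\}$, $L^2(\bR)$ or some $K_{\lambda,s}$. In the last case
$K_{\lambda+s,s}=D_1K\subseteq K_{\lambda,s}$, and so $s\geq0$.
\end{proof}

\section{Isometric representations of the WCR}\label{s:reps}

We follow the terminology of \cite{kas-pow}. An \emph{isometric
representation} $\rho$ consists of strongly continuous semigroups of
isometries $\{U_\lambda\}_{\lambda\geq0}$ and $\{V_\mu\}_{\mu\geq0}$, on a
nonzero separable Hilbert space $\cH$, such that
$U_\lambda V_\mu=e^{i\lambda\mu}V_\mu U_\lambda$. A \emph{unitary dilation} of
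$\rho$ is a pair of strongly continuous unitary groups, on a separable Hilbert
space containing $\cH$, which satisfy the WCR and compress to $U_\lambda$ and
$V_\mu$ for $\lambda,\mu\geq0$. It is \emph{minimal} if no proper reducing
subspace contains $\cH$, and $\rho$ is \emph{strongly irreducible} if it has a
minimal unitary dilation which is irreducible.

The \emph{type} of $\rho$ is a pair of letters, describing $\{U_\lambda\}$ and
$\{V_\mu\}$ in that order. The letter $u$ means that the semigroup is unitary,
and $p$ means that it is pure, that is, its ranges have zero intersection.

For nonzero $K\in\Lat\A_p$ let $\rho_K$ be the restriction to $K$ of the
semigroups $\{M_\lambda\}_{\lambda\geq0}$ and $\{D_\mu\}_{\mu\geq0}$. It is
strongly irreducible, since the full groups on $L^2(\bR)$ form an irreducible,
and hence minimal, dilation. Write $\rho_\lambda$, $\rho^\mu$ and
$\rho_{\lambda,s}$ for $\rho_K$ when $K$ is, respectively, $K_{\lambda,0}$,
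$D_\mu L^2(\bR_+)$ and $K_{\lambda,s}$ with $s>0$.

\begin{thm}[Kastis and Power]\label{t:main}
A strongly irreducible isometric representation of the WCR which is not of
type $uu$ is unitarily equivalent to exactly one of the following.
\begin{enumerate}
\item[(i)] $\rho_\lambda$, for $\lambda\in\bR$. These have type $pu$.
\item[(ii)] $\rho^\mu$, for $\mu\in\bR$. These have type $up$.
\item[(iii)] $\rho_{\lambda,s}$, for $\lambda\in\bR$ and $s>0$. These have
type $pp$.
\end{enumerate}
In particular, no two of the listed representations are unitarily equivalent.
\end{thm}

No dilation theorem is required, because the dilation is supplied by the
hypothesis. For the inequivalence we replace commutant lifting by the
well-known observation that a function is determined, up to a scalar, by its
ambiguity function $a\mapsto\langle W_af,f\rangle$.

\begin{proof}
Let $\rho$ be such a representation. By the Stone--von Neumann theorem we may
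take its dilation to be $\{M_\lambda\},\{D_\mu\}$, with $\cH$ a subspace $K$
of $L^2(\bR)$. If the compression of a unitary operator to a subspace is
isometric then the subspace is invariant. Hence $K\in\Lat\A_p$ and
$\rho=\rho_K$. Also $K\neq L^2(\bR)$, since $\rho$ is not of type $uu$. By
Theorem \ref{t:lattice}, $\rho$ is in the list. The types are immediate in
case (ii), and are given by \eqref{e:action} in cases (i) and (iii).

The listed representations come from distinct subspaces, so it remains to
show that if a unitary $Z:K\to K'$ intertwines $\rho_K$ and $\rho_{K'}$ then
$K=K'$. Let $f\in K$ and $g=Zf$. Given $a\in\bR^2$, choose $b\in\bR_+^2$ with
$a+b\in\bR_+^2$, and write $W_bW_a=cW_{a+b}$ with $c\in\bC$. Then
\[
\langle W_af,f\rangle=c\langle W_{a+b}f,W_bf\rangle
=c\langle W_{a+b}g,W_bg\rangle=\langle W_ag,g\rangle .
\]
For each $\mu$ this says that the integrable functions
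$f(x-\mu)\overline{f(x)}$ and $g(x-\mu)\overline{g(x)}$ have the same Fourier
transform. Hence $f(y)\overline{f(x)}=g(y)\overline{g(x)}$ for almost every
$(x,y)$, and $g$ is a scalar multiple of $f$. Thus $K'=ZK\subseteq K$, and by
symmetry $K'=K$.
\end{proof}

\begin{rem}
Irreducibility of the dilation enters through the symmetry of $\Gamma$. For
vector-valued functions the integrand would be
$\langle f_1(x-\mu),g_1(x)\rangle\langle f_2(x-\nu),g_2(x-\mu-\nu)\rangle$,
and $f_1$ and $f_2$ could no longer be interchanged. Indeed, Proposition
\ref{p:compare} fails in multiplicity two, for
$K=H^2(\bR)\oplus L^2(\bR_+)$ and $a=(1,-1)$.
\end{rem}

\section{Synthetic lattices}\label{s:synthetic}

In \cite{kas-pow} a reflexive lattice $\cL$ is called \emph{synthetic relative
to} a maximal abelian subalgebra $\B$ of $\Alg\cL$ if $\Alg\cL$ is the only
weak$^*$-closed algebra that contains $\B$ and has invariant subspace lattice
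$\cL$. The following result is \cite[Theorem 3.1]{kas-pow}, where it is proved
by a further cocycle argument. With a different choice of subalgebra it
becomes a corollary of Theorem \ref{t:lattice}.

\begin{thm}[Kastis and Power]
$\Lat\A_p$ is nonsynthetic relative to the algebra $M_{H^\infty(\bR)}$ of
analytic multiplication operators.
\end{thm}

\begin{proof}
The set
\[
\Sigma=\{(\lambda,\mu)\in\bR_+^2:\ \mu\leq\lambda\ \text{ or }\ \mu\geq1\}
\]
is an additive semigroup containing $\bR_+\times\{0\}$. So the weak$^*$-closed
span $\A$ of $\{W_a:a\in\Sigma\}$ is an algebra, and
$M_{H^\infty(\bR)}\subseteq\A\subseteq\A_p$. It suffices to show that
$\Lat\A\subseteq\Lat\A_p$ and $\A\neq\A_p$.

Let $K\in\Lat\A$. Then $K$ is invariant under $M_\mu$ and $M_\mu D_\mu$ for
$\mu\geq0$, so $M_{\phi_1}K\in\Lat\A_p$, by \eqref{e:shear} with $s=-1$. By
Theorem \ref{t:lattice}, either $K\in\N_v$ or $K=K_{\lambda,s}$ with
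$s\geq-1$. Since $D_1\in\A$, the second case requires $s\geq0$, by
\eqref{e:action}. Thus $K\in\Lat\A_p$.

Next choose $q\in L^1(\bR)$ such that $\psi(\lambda)=\int q(t)e^{i\lambda t}dt$
is supported in $(-\frac14,\frac14)$ and $\psi(0)=1$. Let $f=\chi_{[0,1/4]}$
and $g=D_{1/2}f$. The functional
\[
\omega(X)=\int_\bR q(t)\langle XD_tf,D_tg\rangle\,dt
\]
is a Bochner integral of vector functionals and so is weak$^*$-continuous. We
have $\omega(M_\lambda D_\mu)=\psi(\lambda)\langle M_\lambda D_\mu f,g\rangle$,
which is zero unless $\lambda<\frac14<\mu<\frac34$. No point of $\Sigma$
satisfies these inequalities, so $\omega$ annihilates $\A$. On the other hand
$\omega(D_{1/2})=\frac14$, and so $D_{1/2}\in\A_p\setminus\A$.
\end{proof}

\end{document}
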